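\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}^2}
\def\eps{\varepsilon}

\begin{document}

\title[Invariant Spanning Trees and Uniqueness of Lifts]
{Invariant Spanning Trees and Uniqueness of Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shepelevtseva and Timorin proved that a quadratic Thurston map is determined, up to Thurston equivalence,
by finite data attached to an invariant spanning tree.
We give a short proof, based on uniqueness of lifts, in which the preimage of the tree is never reconstructed.
It applies to bicritical maps of every degree.
We also shorten the computation of the biset, and show that a hypothesis used tacitly in the original proof cannot be omitted.
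\end{abstract}

\maketitle

\section{Introduction}
A \emph{Thurston map} is an orientation preserving branched covering $f:\Sp\to\Sp$, of degree at least two,
whose critical values have finite forward orbits.
The union of these orbits is the \emph{post-critical set} $P(f)$.
Thurston maps $f$ and $g$ are \emph{Thurston equivalent} if $\psi\circ f=g\circ\phi$ for two orientation preserving
homeomorphisms $\phi$, $\psi$ that take $P(f)$ onto $P(g)$ and are isotopic rel.\ $P(f)$.
One would like to describe an equivalence class by a finite picture, as Hubbard trees do for polynomials \cite{Poi10}.
For quadratic maps, Shepelevtseva and Timorin \cite{ST19} use the following notion.

\begin{dfn}[Invariant spanning tree]
A finite tree $T\subset\Sp$ is a \emph{spanning tree} for $P(f)$ if its vertex set $V(T)$ consists of $P(f)$
and the branch points of $T$.
It is \emph{invariant} if $f(T)\subset T$ and $f(V(T))\subset V(T)$.
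\end{dfn}

Given such a tree $T_f$ for $f$, denote by $C(T_f)$ the set of critical points of $f$ lying on it.
A \emph{direction} of a graph $G\subset\Sp$ at a point $x$ is the germ of an arc in $G$ starting at $x$.
The directions at $x$ form a finite set $D(G,x)$, cyclically ordered by the orientation of the sphere.
Our purpose is to give a simple proof of the main theorem of \cite{ST19}.

\begin{thmA}
Let $f$, $g$ be quadratic Thurston maps with invariant spanning trees $T_f$, $T_g$.
Let $\tau:T_f\to T_g$ be a homeomorphism taking $V(T_f)$ onto $V(T_g)$ and $C(T_f)$ onto $C(T_g)$. Assume that:
\begin{enumerate}
\item $\tau$ preserves the cyclic order of directions at every vertex;
\item $\tau\circ f=g\circ\tau$ on $V(T_f)\cup C(T_f)$;
\item $\tau$ takes the critical values of $f$ to those of $g$;
\item for each $c\in C(T_f)$, the action of $\tau$ on $D(T_f,c)$ extends to a cyclic order preserving bijection
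$$
D(f^{-1}(T_f),c)\to D(g^{-1}(T_g),\tau(c)).
$$
\end{enumerate}
Then $f$ and $g$ are Thurston equivalent, by homeomorphisms that agree with $\tau$ on $V(T_f)\cup C(T_f)$.
\end{thmA}

The wording of the hypotheses differs from \cite{ST19} in two places.
First, we do not ask that the extension in $(4)$ respect the dynamics.
Second, we have spelled out the equality $\tau(C(T_f))=C(T_g)$.
The statement in \cite{ST19} yields only the inclusion $\subset$, but its proof uses the equality from the outset:
in \cite[Section 3.1]{ST19}, the map $\tau$ is taken to be an isomorphism of the trees subdivided at the critical points.
This is the reading one has to adopt, since with the inclusion alone the theorem is false (Section \ref{s:ex}).

Theorem A says that the class of $f$ is determined by the following data on an invariant spanning tree $T$:
\begin{enumerate}
\item[(a)] the abstract tree $T$ with the cyclic orders at its vertices;
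\item[(b)] the position of $C(T)$ in $T$, and the map $f$ on $V(T)\cup C(T)$;
\item[(c)] for each $c\in C(T)$, the position of $D(T,c)$ in the cyclically ordered set $D(f^{-1}(T),c)$.
\end{enumerate}
The second theorem of \cite{ST19} is an algebraic counterpart of this fact.

\begin{thmB}
The data {\rm (a)--(c)} yield an explicit presentation of the biset of a quadratic Thurston map $f$.
\end{thmB}

We prove Theorem A in Section \ref{s:A}, which depends on nothing else in the paper.
Theorem B is proved in Section \ref{s:B}.

\subsection{How the proof compares with known arguments}
There are general criteria for Thurston equivalence in terms of invariant graphs,
see \cite[Section 6]{BFH92}, \cite[Proposition 3.4.3]{H17}, and the Alexander method for topological polynomials in \cite{BLMW22}.
They take the full preimage of the graph as part of the input.
The difficulty in Theorem A is that this preimage is not given.
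The proof in \cite{ST19} therefore rebuilds it.
The sphere is slit between the critical values, two copies of the tree are glued according to chosen pseudoaccesses,
and edges are labeled by the copy they belong to.
This leads to an isomorphism of ribbon graphs $f^{-1}(T_f)\to g^{-1}(T_g)$,
to which two results of \cite{BFH92} on extensions of graph maps are then applied.

We skip the reconstruction.
Once the trees are identified, the equation $f=g\circ\phi$ has a solution on the whole sphere,
because the twice punctured sphere has only one connected double covering.
The same equation has an evident solution on the tree, defined edge by edge.
By uniqueness of lifts, two solutions that agree somewhere can part only at a critical point, and $(4)$ says that they do not.
Besides elementary covering theory, we need only Alexander's trick and the fact that a sphere cut along a tree is a disk.

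These tools have been combined before.
The closest precedent is in Timorin's paper \cite{Tim10}, where Alexander's trick in the complementary disk serves to compare
quadratic Thurston maps that coincide on a set containing the post-critical set.
Sharland \cite{Sh13} argues similarly for rational maps with clusters, cutting the sphere along a star.
Our passage across a critical point is the counterpart of the propagation of labels in \cite[Lemma 3.6]{ST19}.
What we add is the observation that, when this step is applied to a globally defined lift,
the rest of the construction in \cite{ST19} becomes unnecessary.

\subsection*{Conventions}
Edges are closed arcs, and $[a,b]$ is the arc joining $a$ to $b$ in a tree.
Paths are composed from left to right.
References to \cite{ST19} are to its arXiv version.

\section{An example with unmatched critical points}
\label{s:ex}
We explain why $\tau$ has to match the critical points of the two trees. Consider
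$$
f(z)=\frac{2(z^2-1)}{z^2+2},\qquad \infty\mapsto 2\mapsto 1\mapsto 0\mapsto -1\mapsto 0 .
$$
The critical points are $0$ and $\infty$, and the post-critical set is $P=\{-1,0,1,2\}$.
The real circle $\mathbb{R}\cup\{\infty\}$ is mapped onto the segment $T=[-1,2]$.
Choose an orientation preserving homeomorphism $\sigma$ of the sphere that is the identity on the closed unit disk,
preserves the real circle, and takes $2$ to $-2$. Put $g=f\circ\sigma$.

The maps $f$ and $g$ have the same critical values, and they agree on $P$ and on the unit disk.
The segment $T$, with vertex set $P$, is an invariant spanning tree for both.
The only critical point of $f$ in $T$ is $0$, so $\tau=id$ satisfies $(1)$--$(4)$.
However, $g$ has a second critical point in $T$, namely $\sigma^{-1}(\infty)\in(1,2)$.

\begin{prop}
The maps $f$ and $g$ are not Thurston equivalent.
\end{prop}

\begin{proof}
Let $B=[0,1]$, and let $B'$ be the arc of the real circle going from $2$ through $\infty$ to $-1$.
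Then $\sigma(B')=[-2,-1]$, so $g$ maps $B'$ homeomorphically onto $B$.
There are no critical values in $B$.
Hence the boundary $\gamma$ of a thin neighborhood of $B$ has a degree one pullback that bounds a thin neighborhood of $B'$.
Both are core curves of the annulus $\Sp-(B\cup B')$, which misses $P$.
Thus $g$ has a \emph{Levy curve}: a simple closed curve, with two post-critical points on each side,
that is homotopic in $\Sp-P$ to a degree one pullback of itself.

Having a Levy curve is invariant under Thurston equivalence, and $f$ has none, for the usual reason.
Such a curve could be taken geodesic in the hyperbolic surface $X=\Sp-P$.
Its pullback would have the same length in $f^{-1}(X)\subsetneq X$, and so a smaller length in $X$, by the Schwarz lemma.
But a closed geodesic is shortest in its homotopy class.
\end{proof}

\section{Proof of Theorem A}
\label{s:A}

\subsection{Two lemmas without dynamics}
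Both lemmas are classical. We include their proofs.

\begin{lem}
\label{l:tree}
Let $T$, $T'\subset\Sp$ be finite trees with at least one edge.
\begin{enumerate}
\item[(i)] A homeomorphism $\tau:T\to T'$ that matches the vertices and the cyclic orders at them
extends to an orientation preserving homeomorphism of $\Sp$.
\item[(ii)] If an orientation preserving homeomorphism $\phi$ of $\Sp$ fixes $V(T)$ pointwise and maps each edge of $T$ onto itself,
then $\phi$ is isotopic to the identity rel.\ $V(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cutting $\Sp$ along $T$ produces a closed disk $\Delta$ whose boundary contains two copies of every edge.
The order of these copies along $\partial\Delta$ is determined by the cyclic orders at the vertices.
Hence $\tau$ induces an orientation preserving homeomorphism $\partial\Delta\to\partial\Delta'$ compatible with the gluings.
Extend it radially and glue back. The resulting homeomorphism $\widehat\tau$ of $\Sp$ proves (i).

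For (ii), join $\tau_0=\phi|_T$ to $\tau_1=id$, edge by edge, through homeomorphisms $\tau_t$ of $T$ fixing the vertices.
Then $\widehat\tau_t$ is an isotopy from $\widehat\tau_0$ to the identity rel.\ $V(T)$.
The maps $\phi$ and $\widehat\tau_0$ agree on $T$ and preserve orientation,
so they induce homeomorphisms of $\Delta$ with equal boundary values.
These are isotopic rel.\ $\partial\Delta$ by Alexander's trick \cite[Lemma 2.1]{FM12}.
Therefore $\phi$ and $\widehat\tau_0$ are isotopic rel.\ $T$.
\end{proof}

\begin{lem}
\label{l:cover}
Let $f$, $g:\Sp\to\Sp$ be orientation preserving branched coverings of degree two with the same critical values $v_1$, $v_2$.
If $f(x)=g(x')\notin\{v_1,v_2\}$, then $f=g\circ\phi$ for some orientation preserving homeomorphism $\phi$ with $\phi(x)=x'$.
\end{lem}

\begin{proof}
Over $\Sp-\{v_1,v_2\}$, both maps are connected double coverings.
The fundamental group $\Z$ of the base has only one subgroup of index two,
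so there is an isomorphism $\phi$ of these coverings taking $x$ to $x'$.
Extend it by sending the point $f^{-1}(v_i)$ to the point $g^{-1}(v_i)$.
It preserves orientation because $f$ and $g$ do.
\end{proof}

\subsection{Comparing two lifts}
\label{ss:lifts}

\begin{proof}[Proof of Theorem A]
Extend $\tau$ to the sphere by Lemma \ref{l:tree}(i), and replace $g$ with $\tau^{-1}\circ g\circ\tau$.
We may thus assume that $T_f=T_g=T$ and $\tau=id$.
Now $f$ and $g$ have the same critical values and the same set $C$ of critical points in $T$.
Subdivide $T$ so that its vertex set becomes $V=V(T)\cup C$.
The maps agree on $V$, which is forward invariant and contains the critical values. In particular, $P(f)=P(g)\subset V$.

\smallskip
\emph{A lift on the tree.}
An edge $e=[a,b]$ has no critical points in its interior, so $f$ and $g$ are locally injective there.
A path in a tree that never turns back is an arc.
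Hence both $f$ and $g$ map $e$ homeomorphically onto $[f(a),f(b)]=[g(a),g(b)]$.
The maps $(g|_e)^{-1}\circ f|_e$ combine into a homeomorphism $h:T\to T$ that fixes $V$ pointwise, preserves each edge,
and satisfies $f=g\circ h$ on $T$.

\smallskip
\emph{A lift on the sphere.}
Pick $x_0\in T-C$.
Lemma \ref{l:cover} gives an orientation preserving homeomorphism $\phi$ of $\Sp$ with $f=g\circ\phi$ and $\phi(x_0)=h(x_0)$.

\smallskip
\emph{The two lifts agree.}
Let $K$ be a component of $T-C$.
Then $f(K)$ contains no critical values, and both $\phi|_K$ and $h|_K$ are lifts of $f|_K$ under $g$.
By uniqueness of lifts, if they agree at one point of $K$, then they agree on $K$, and so on its closure.
This applies to the component containing $x_0$.

Suppose that $\phi=h$ on $K$, and let $c\in C$ lie in the closure of $K$.
Then $\phi(c)=c$, and $\phi$ induces a cyclic order preserving bijection
$$
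D(f^{-1}(T),c)\to D(g^{-1}(T),c)
$$
that fixes the direction pointing into $K$.
Assumption $(4)$ provides another such bijection, which fixes every direction of $T$ at $c$.
An isomorphism of finite cyclically ordered sets is determined by the image of one element, so the two bijections coincide.
Thus, for every edge $e$ at $c$ and all $x\in e$ close to $c$, we have $\phi(x)\in e$.
Since $g$ is injective on $e$, it follows that $\phi(x)=h(x)$.
Hence $\phi=h$ on all components of $T-C$ adjacent to $c$.
As $T$ is connected, $\phi=h$ on $T$.

\smallskip
By Lemma \ref{l:tree}(ii), the map $\phi$ is isotopic to the identity rel.\ $V$.
So $\phi$ and $\psi=id$ form the required Thurston equivalence.
\end{proof}

In \cite{ST19}, it is suggested that Theorem A should extend to higher degrees. One case needs no further work.

\begin{cor}
Theorem A holds for Thurston maps $f$, $g$ of the same degree $d\ge 2$ having exactly two critical points each.
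\end{cor}

\begin{proof}
By the Riemann--Hurwitz formula, each map has two critical values, and each of these has a single preimage.
Since $\Z$ has only one subgroup of index $d$, Lemma \ref{l:cover} remains true. The rest of the proof is unchanged.
\end{proof}

\section{Computation of the biset}
\label{s:B}
The base edge, pseudoaccesses, labels and signatures used in \cite[Section 5]{ST19} can all be replaced by a single coloring.
We work in the generality of \cite[Theorem 5.6]{ST19}.
Let $f$ be a quadratic Thurston map with critical values $v_1$, $v_2$.
Let $T$, $T^*$ be spanning trees for $P(f)$ with $f(T^*)\subset T$ and $f(V(T^*))\subset V(T)$.
Give $G=f^{-1}(T)$ the vertex set $f^{-1}(V(T))$. Then $T^*$ is a union of edges of $G$.

\subsection{Generators and colors}
Fix $y\notin T\cup T^*$, with preimages $y_0$, $y_1$. Indices are taken modulo $2$.
The \emph{biset} of $f$ consists of the homotopy classes of paths in $\Sp-P(f)$ from $y$ to $y_0$ or $y_1$, see \cite{Nek05}.
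A loop in $\pi=\pi_1(\Sp-P(f),y)$ acts on the left by being prefixed to a path, and on the right by having its lift appended.
Join $y$ to $y_\eps$ by a path $\alpha_\eps$ in the disk $\Sp-T^*$.
A \emph{presentation} of the biset expresses $[\alpha_\eps]\cdot s$ in the form $s'\cdot[\alpha_{\eps'}]$,
for both values of $\eps$ and all $s$ in a generating set of $\pi$.

We use the edge generators of \cite{H17,ST19}.
For an oriented edge $e$ of $T$, let $s_e$ be the class of a simple loop $\gamma_e$ that meets $T$ only once,
crossing $e$ from left to right.
For an oriented edge $u$ of $G$ lying in $T^*$, let $s^*_u$ be the class of a loop that meets $T^*$ only once,
crossing $u$ from left to right.
For the other edges $u$ of $G$, set $s^*_u=1$.

Put $z(e)=1$ if $e$ lies in the arc $[v_1,v_2]$ of $T$, and $z(e)=0$ otherwise.
Since $\Sp-T$ is a disk without critical values, $\Sp-G$ consists of two disks $\Omega^0\ni y_0$ and $\Omega^1\ni y_1$.
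The \emph{color} $\kappa(u)\in\Z/2\Z$ of an oriented edge $u$ of $G$ is the index of the disk on its left.

\subsection{Proof of Theorem B}
The presentation is given by the following formula.

\begin{thm}
\label{t:biset}
An oriented edge $e$ of $T$ has exactly one pullback $u$ of each color $\eps$, and
$$
[\alpha_\eps]\cdot s_e=s^*_u\cdot[\alpha_{\eps+z(e)}].
$$
The colors obey two rules:
\begin{enumerate}
\item[(i)] $\kappa(u^{-1})=\kappa(u)+z(f(u))$, where $u^{-1}$ is $u$ reversed;
\item[(ii)] $\kappa(u')=\kappa(u)+z(f(u'))$ if $u'$ is next after $u$, counterclockwise, among the edges of $G$ leaving a vertex.
\end{enumerate}
\end{thm}

\begin{proof}
The lift $\widetilde\gamma$ of $\gamma_e$ starting at $y_\eps$ meets $G$ once, crossing a pullback $u$ of $e$ from left to right.
Thus $\kappa(u)=\eps$, and both colors occur among the two pullbacks.
The loop $\gamma_e$ separates $v_1$ from $v_2$ exactly when $z(e)=1$, so $\widetilde\gamma$ ends at $y_{\eps+z(e)}$.
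This gives (i).
Rule (ii) follows, since the disk on the left of $u$ is on the right of $u'$.
Finally, the loop $\alpha_\eps\widetilde\gamma\alpha_{\eps+z(e)}^{-1}$ can meet $T^*$ only where $\widetilde\gamma$ crosses $u$,
so its class is $s^*_u$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $T^*=T$.
By Theorem \ref{t:biset}, it suffices to find the critical values, and the images and colors of the edges of $G$ lying in $T$.

The set $C(T)$ is nonempty: otherwise $f$ would be injective on $T$ and would permute $V(T)$, which contains $v_1$.
If $|C(T)|=2$, then (b) gives both critical values.
Suppose that the critical point over $v_1$ is outside $T$.
Then the subtree $f(T)$ is proper, and so it omits an endpoint of $T$.
All endpoints are in $P(f)$, and $P(f)-\{v_1\}\subset f(V(T)\cup C(T))$.
Hence $v_1$ is recognized as the only endpoint outside $f(V(T)\cup C(T))$.

As in Section \ref{ss:lifts}, each edge $[a,b]$ of $T$ subdivided at $C(T)$ maps homeomorphically onto $[f(a),f(b)]$.
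So (a) and (b) give the edges of $G$ in $T$, with their images.
At a vertex $x\in T$ of $G$, the edges of $G$ run in cyclic order over the edges of $T$ at $f(x)$,
once if $x$ is not critical and twice if it is.
The places in this list of the edges lying in $T$ are determined by their images, together with (c) if $x$ is critical.
Assign color $0$ to one oriented edge of $G$ in $T$; this only fixes the numbering of $y_0$, $y_1$.
Since $T$ is connected, rules (i) and (ii) now give the colors of all the others.
\end{proof}

In the notation of \cite{ST19}, an edge of signature $(i,j)$ has $z=i+j$, and its pullback with label $\delta$ has color $i+\delta$.
With this substitution, the formula in Theorem \ref{t:biset} becomes that of \cite[Theorem 5.6]{ST19}.

\end{document}
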